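\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Test}{{\mathcal F}}
\DeclareMathOperator{\Real}{Re}

\title[Integral means for slit domains]{Baernstein's integral means conjecture for Gonchar's slit domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C85; Secondary 31A15, 30C75}
\keywords{Harmonic measure, radial slits, integral means, insulated strip, dissymmetrization}

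\begin{document}

\begin{abstract}
Baernstein conjectured in 1987 that among disks with $n$ congruent radial slits, the evenly slit disk minimizes every increasing convex integral mean of the harmonic measure of the circumference. He proved the cases $n \leq 3$. This paper proves the inequality for all $n$ when the slits are segments ending on the circle, which is the configuration of Gonchar's problem and Dubinin's theorem. The slits may have different lengths, and the case of equality is determined.

The complex potential maps the slit disk $n$-to-one onto a strip, and the product of its inverse branches is identified through the Green function of that strip with one side insulated. The method also treats spiral slits and thicker obstacles. Baernstein's conjecture for general closed radial sets remains open.
\end{abstract}

\maketitle

\section{\bf Introduction}

Baernstein conjectured in 1987 that radial slits shield a disk from its circumference best when they are evenly spaced, and that this is true in the mean on every concentric circle. In the basic case one removes from the unit disk $\D$ the $n$ segments $[a,1]e^{i\alpha_j}$. Let $u$ be the harmonic measure of the unit circle $\T$ in the remaining domain, extended by zero to the slits, and let $v$ be the same function for the angles $\alpha_j=2\pi j/n$. The claim is that
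\begin{equation} \label{eq:goal}
\int_0^{2\pi} \Phi\big(u(re^{i\theta})\big) \, d\theta \geq \int_0^{2\pi} \Phi\big(v(re^{i\theta})\big) \, d\theta , \qquad 0<r<1,
\end{equation}
for every convex increasing function $\Phi$ on $[0,\infty)$.

One difficulty is the direction of the inequality. Circular symmetrization gathers the slits together and so bounds integral means from above, while \eqref{eq:goal} is a bound from below. Another is that the two functions live on different domains, whose slits cannot be matched up by any one rotation.

This paper proves \eqref{eq:goal} for every $n$. Both domains are transferred to a common strip with an insulated side, where the angles $\alpha_j$ drop out of the problem. The comparison is made first with the evenly slit disk that has the same harmonic measure at the center. The lengths of the slits enter only afterwards.

\subsection*{History of the problem}
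Gonchar asked which spacing of the segments $[a,1]e^{i\alpha_j}$ makes $u(0)$ smallest. Dubinin \cite{D84} showed in 1984 that even spacing does, and invented dissymmetrization for the purpose; see also \cite{B87b,D14}. His theorem is the limiting case $r \to 0$ of \eqref{eq:goal}. Solynin \cite{S98} later obtained the inequality at the center for segments that stop short of the circle.

Baernstein \cite{B87a} proposed strengthening Dubinin's theorem to integral means, and he allowed the segment to be replaced by a closed set.

\begin{conjecture}[Baernstein] \label{conj:baernstein}
Let $K \subset (0,1]$ be compact. If $u$ and $v$ are the harmonic measures of $\T$ in the disk with the sets $e^{i\alpha_j}K$, respectively $e^{2\pi ij/n}K$, removed for $j=1,\dots,n$, then \eqref{eq:goal} holds.
\end{conjecture}

He proved the conjecture for $n \leq 3$ with a variant of his star function. Betsakos \cite{B01} surveys this circle of problems. To my knowledge, the integral means inequality has been open for every $n \geq 4$, even in Gonchar's case $K=[a,1]$.

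\subsection*{Main result}
Fix $n \geq 1$, angles $\alpha_1<\dots<\alpha_n<\alpha_1+2\pi$, and radii $a_1,\dots,a_n \in (0,1)$. Let
\begin{equation} \label{eq:slits}
E_j=[a_j,1]e^{i\alpha_j} , \qquad \Omega=\D \setminus (E_1 \cup \dots \cup E_n) ,
\end{equation}
and write $u$ for the harmonic measure of $\T$ in $\Omega$, extended by zero. For $0<c<1$, write $\Omega_c$ and $v_c$ for the domain and harmonic measure when $a_j=c$ and $\alpha_j=2\pi j/n$ for all $j$.

\begin{theorem}[Even spacing minimizes integral means] \label{th:main}
Let $a=(a_1 \cdots a_n)^{1/n}$. If $0<r<1$ and $\Phi$ is convex and increasing on $[0,\infty)$, then
\begin{equation} \label{eq:main}
\int_0^{2\pi} \Phi\big(u(re^{i\theta})\big) \, d\theta \geq \int_0^{2\pi} \Phi\big(v_a(re^{i\theta})\big) \, d\theta .
\end{equation}
When $\Phi$ is also strictly convex, equality holds if and only if $\Omega$ is a rotation of $\Omega_a$. In particular, Conjecture~\ref{conj:baernstein} is true for $K=[a,1]$ and all $n$.
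\end{theorem}

The theorem comes from a stronger comparison, in which the model is chosen by its harmonic measure instead of the length of its slits.

\begin{theorem}[Comparison at equal harmonic measure] \label{th:matched}
There is a unique $c \in (0,1)$ with $v_c(0)=u(0)$. It satisfies
\begin{equation} \label{eq:c}
c^n = \tan^2 \frac{\pi u(0)}{4} \geq a_1 \cdots a_n ,
\end{equation}
and \eqref{eq:main} holds with $v_c$ in place of $v_a$. For $r \leq \min_j a_j$, this last inequality holds for every convex $\Phi : \R \to \R$, increasing or not.
\end{theorem}

One consequence is an explicit estimate on each circle.

\begin{corollary}[Sharp lower bound on the maximum] \label{co:max}
For $0 \leq r<1$,
\[
\max_{|z|=r} u(z) \geq \frac{4}{\pi} \arctan \sqrt{\frac{a^n+r^n}{1+a^n r^n}} ,
\]
with equality when $\Omega=\Omega_a$.
\end{corollary}

\subsubsection*{Remarks}
1. The case $r=0$ of the corollary, for slits of equal length, is Dubinin's theorem. The proof here does not use his result or dissymmetrization.

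2. Nothing is proved here about Conjecture~\ref{conj:baernstein} when $K$ has a component that misses the circle. The conjugate function of $u$ then has periods, which in general differ from ray to ray, and the covering map on which the proof depends is no longer available.

\subsection*{Obstacles of other shapes}
The slits need not be straight. Admissible families of obstacles are defined in Section~\ref{sec:definitions}. They include any collection of disjoint Jordan arcs in $\overline{\D} \setminus \{0\}$ that each meet $\T$ only at one endpoint. For such a family, form the product set
\[
E = E_1 \cdots E_n = \{ z_1 \cdots z_n : z_j \in E_j \} ,
\]
and let $h_E$ be the harmonic measure of $\T \setminus E$ in $\D \setminus E$, extended by zero.

\begin{theorem}[Comparison with the product set] \label{th:product}
If $u$ is the harmonic measure associated with an admissible family $E_1,\dots,E_n$, then $u(0) \geq h_E(0)$ and
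\[
\int_0^{2\pi} \Phi\big(u(re^{i\theta})\big) \, d\theta \geq \int_0^{2\pi} \Phi\big(h_E(r^n e^{i\theta})\big) \, d\theta
\]
whenever $0<r<1$ and $\Phi$ is convex and increasing on $[0,\infty)$.
\end{theorem}

\begin{corollary}[Logarithmically convex obstacles] \label{co:convex}
Let $C$ be a compact convex subset of the closed left halfplane, and suppose the sets $E_j=e^{i\alpha_j}\exp(C)$ form an admissible family. Then \eqref{eq:goal} holds, and $u(0) \geq v(0)$, where $v$ is the harmonic measure for the angles $\alpha_j=2\pi j/n$.
\end{corollary}

A rectangle $C$ gives annular sectors, and a slanted segment gives slits along logarithmic spirals. Spiral slits lack the mirror symmetry that dissymmetrization uses, and for them I know of no earlier result even at the center.

\subsubsection*{Strategy of the proof}
The plan has parallels in Clark and Laugesen's work on capacities in adjacent dimensions \cite{CL26a,CL26b}. They bring two problems into one strip with insulated boundary, whose kernel is found by reflection. They choose the symmetric competitor to have the same energy as the given set, rather than the same size, and they compare the two potentials slice by slice after an integration. Their strip lies in physical space and their comparison uses the star function. Here the strip is the range of the complex potential, and the steps are as follows.
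\begin{itemize}
\item The holomorphic function with real part $u$ maps $\Omega$ onto a strip, taking each value at $n$ points $z_1,\dots,z_n$.
\item Because the slits are radial, the function $\sum_j \log (1/|z_j|)$ satisfies a Neumann condition on one side of the strip. It is therefore the Green function of the insulated strip, which depends on nothing except $u(0)$.
\item Integral means of $u$ are integrals of $\sum_j \log^+(r/|z_j|)$ over the strip. Once the sum of the logarithms is prescribed, this quantity is smallest when all the $|z_j|$ agree, as they do in the evenly slit disk.
\end{itemize}

\subsection*{Outline of the paper}
Section~\ref{sec:definitions} constructs the covering of the strip, and Section~\ref{sec:kernel} identifies the insulated kernel. Section~\ref{sec:means} transfers integral means to the strip. Theorems~\ref{th:main} and~\ref{th:matched} are proved in Section~\ref{sec:proof}, apart from the equality statement, which occupies Section~\ref{sec:equality}. Section~\ref{sec:product} treats general obstacles. Appendix~\ref{sec:appendix} records two facts about convex functions.

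\subsection*{Related problems and literature}
Upper bounds on integral means of harmonic measure are the subject of Baernstein's star function theory \cite{B74,B19}. Dissymmetrization yields many extremal properties of evenly spaced configurations for quantities that are Dirichlet integrals; see Dubinin \cite{D14} and Haliste \cite{H89}.

Several tools used below are classical. The product of a function over the fibers of a branched covering is its norm in the sense of algebraic function theory. Lemma~\ref{le:means} is a counting function identity of Littlewood--Paley type, for which see Ess\'{e}n, Shea and Stanton \cite{ESS85}, and Section~\ref{sec:product} uses the averaging device behind Cartan's identity. Averaging logarithms of radii is also the basis of a transformation of Marcus \cite{M74}, although he averages along rays and not over fibers.

\section{\bf Harmonic measure and the strip: definitions and properties}
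\label{sec:definitions}

\begin{definition*}[Admissible obstacles]
Pairwise disjoint continua $E_1,\dots,E_n \subset \overline{\D} \setminus \{0\}$ form an \emph{admissible family} if
\begin{itemize}
\item each $E_j$ meets $\D$, and meets $\T$ in a point or in a closed arc other than $\T$;
\item the set $\Omega=\D \setminus \bigcup_j E_j$ is connected and has locally connected boundary.
\end{itemize}
\end{definition*}

The slits \eqref{eq:slits} are admissible. Number the obstacles counterclockwise, with indices taken modulo $n$, and let $\Gamma_j$ be the open arc of $\T$ that leads from $E_j$ to $E_{j+1}$. The domain $\Omega$ is simply connected, since its complement in the sphere is connected. Hence all its boundary points are regular for the Dirichlet problem.

Let $u$ be the harmonic measure of $\bigcup_j \Gamma_j$ in $\Omega$, and put $u=0$ on the obstacles. Then $u$ is continuous and subharmonic on $\D$, with $0<u<1$ in $\Omega$. Write
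\[
\lambda=u(0) ,
\]
and let $G$ be the holomorphic function on $\Omega$ with $\Real G=u$ and $G(0)=\lambda$. Its values lie in the strip
\[
S=\{ \zeta=x+iy : 0<x<1 \} .
\]
Denote by $\Sh$ the closed strip compactified by its two ends $\pm i\infty$. See Figure~\ref{fig:strip}.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1]
\filldraw[fill=gray!10] (0,0) circle (1.9);
\foreach \a/\r in {10/0.8, 65/1.05, 150/0.7, 265/0.95}
  \draw[very thick] (\a:\r) -- (\a:1.9);
\fill (0,0) circle (1.3pt) node[below] {$0$};
\draw (-0.9,-0.8) node {$\Omega$};
\draw (1.25,-0.08) node {$E_1$};
\draw (38:2.25) node {$\Gamma_1$};
\draw[->] (2.7,0) -- (4.3,0);
\draw (3.5,0) node[above] {$G$};
\draw (3.5,0) node[below] {$n$-to-one};
\fill[gray!10] (5.6,-1.9) rectangle (7.8,1.9);
\draw[very thick] (5.6,-1.9) -- (5.6,1.9);
\draw (7.8,-1.9) -- (7.8,1.9);
\fill (6.8,0) circle (1.3pt) node[below] {$\lambda$};
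\draw (6.7,1.2) node {$S$};
\draw (5.6,-1.9) node[below] {$x=0$};
\draw (7.8,-1.9) node[below] {$x=1$};
\end{tikzpicture}
\end{center}
\caption{\label{fig:strip} Each slit is spread along the whole line $x=0$, and each arc $\Gamma_j$ along the whole line $x=1$.}
\end{figure}

\begin{proposition}[The $n$ sheets] \label{pr:sheets}
The map $G:\Omega \to S$ is proper and has degree $n$. Let $z_1(\zeta),\dots,z_n(\zeta)$ be the unordered list of solutions of $G(z)=\zeta$, repeated according to multiplicity. This list extends continuously to $\Sh$, with the following boundary values.
\begin{itemize}
\item[(a)] On the line $x=1$, the list has one point in each $\Gamma_j$.
\item[(b)] On the line $x=0$, it has one point in each $E_j$. Every point of $\D \cap \partial\Omega$ occurs in one of these lists.
\item[(c)] At $\pm i\infty$, it has one point in each $E_j \cap \T$.
\end{itemize}
\end{proposition}

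\begin{proof}
Let $f:\D \to \Omega$ be a conformal map. Since $\partial\Omega$ is locally connected, $f$ extends continuously to $\overline{\D}$ and maps $\T$ onto $\partial\Omega$ \cite[Theorem 2.1]{P92}. Near each point of $\Gamma_j$ the domain $\Omega$ coincides with $\D$. By reflection, $I_j=f^{-1}(\Gamma_j)$ is an open arc that $f$ maps homeomorphically onto $\Gamma_j$, preserving orientation. Say $I_j$ runs counterclockwise from $p_j$ to $q_j$. Then $f(p_j) \in E_j \cap \T$ and $f(q_j) \in E_{j+1} \cap \T$.

The rest of $\T$ consists of $n$ closed arcs, which for the moment might be points. Let $J_j$ be the one that starts at $q_{j-1}$. The set $f(J_j)$ is connected, lies in the union of the obstacles, and contains $f(q_{j-1}) \in E_j$. Therefore $f(J_j) \subset E_j$. The relative boundary of $E_j \cap \D$ in $\D$ is nonempty and belongs to $\partial\Omega$, so $f(J_j)$ also contains a point of $\D$. Thus $J_j$ is not a point, and the $2n$ points $p_j,q_j$ are distinct.

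By conformal invariance, $u \circ f$ is the harmonic measure of $\bigcup_j I_j$ in $\D$. The harmonic measure of $I_j$ at $w$ differs by a constant from $\pi^{-1}\arg\big( (w-q_j)/(w-p_j) \big)$. It follows that
\[
R(w) = \exp\big( i\pi G(f(w)) \big) = \text{const} \cdot \prod_{j=1}^n \frac{w-q_j}{w-p_j} ,
\]
a rational function of degree $n$. Its argument in $\D$ is $\pi u \circ f$. Hence $R$ maps $\D$ into the upper halfplane, is negative on each $I_j$, and is positive on the interior of each $J_j$. By reflection it maps the exterior of $\D$ into the lower halfplane. So every point of the upper halfplane has exactly $n$ preimages, all in $\D$.

Each of the $2n$ arcs has a zero of $R$ at one end and a pole at the other. Thus $R$ takes every negative value on each $I_j$, and every value in $[0,\infty]$ on each $J_j$. Since the degree is $n$, it takes each such value exactly once on each such arc.

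Finally, $\zeta \mapsto e^{i\pi\zeta}$ is a homeomorphism from $\Sh$ to the closed upper halfplane together with $\infty$. It sends the line $x=1$ to the negative axis, the line $x=0$ to the positive axis, and the ends to $0$ and $\infty$. The points $z_j(\zeta)$ are the images under $f$ of the solutions of $R(w)=e^{i\pi\zeta}$, and those solutions depend continuously on $\zeta$. All the assertions follow.
\end{proof}

Define the \emph{product function}
\[
\Pi(\zeta)=z_1(\zeta) \cdots z_n(\zeta) , \qquad \zeta \in \Sh .
\]

\begin{lemma}[Properties of the product function] \label{le:product}
The function $\Pi$ is continuous on $\Sh$ and holomorphic in $S$, where $|\Pi|<1$. It has a simple zero at $\lambda$ and no other zeros. One has $|\Pi|=1$ on the line $x=1$ and at the ends, while $\Pi \in E_1 \cdots E_n$ on the line $x=0$ and at the ends.
\end{lemma}

\begin{proof}
Continuity and the boundary values come from Proposition~\ref{pr:sheets}. Away from the finitely many critical values of $G$, the $z_j$ can be chosen locally as holomorphic functions. The critical values are removable singularities of $\Pi$, by boundedness.

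The product vanishes exactly when $0$ is in the list, which means $\zeta=G(0)=\lambda$. Let $m$ be the local degree of $G$ at $0$. As $\zeta \to \lambda$, exactly $m$ points of the list tend to $0$, and each has modulus comparable to $|\zeta-\lambda|^{1/m}$. Hence $|\Pi(\zeta)|$ is comparable to $|\zeta-\lambda|$, and the zero is simple.
\end{proof}

\section{\bf The kernel of the insulated strip}
\label{sec:kernel}

In this section the obstacles are the radial slits \eqref{eq:slits}. The function
\[
T(\zeta)=\tan \frac{\pi\zeta}{4}
\]
maps the doubled strip $|x|<1$ conformally onto $\D$. It extends to a homeomorphism of the compactified strip onto $\overline{\D}$, and it maps $S$ onto the right half of the disk.

\begin{definition*}[Kernel with one insulated side]
For $0<\lambda<1$, let $t=T(\lambda)$ and
\[
N_\lambda(\zeta) = \log \left| \frac{1-tT(\zeta)}{t-T(\zeta)} \right| + \log \left| \frac{1+tT(\zeta)}{t+T(\zeta)} \right| .
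\]
\end{definition*}

The two terms are the Green functions of the doubled strip with poles at $\lambda$ and at its mirror image $-\lambda$. So $N_\lambda$ is the Green function of $S$ with pole at $\lambda$, a Dirichlet condition on $x=1$, and a Neumann condition on $x=0$.

\begin{proposition}[The sheets add up to the kernel] \label{pr:kernel}
Let $\alpha=\alpha_1+\dots+\alpha_n$. Then
\begin{equation} \label{eq:Pi}
\Pi(\zeta) = e^{i\alpha} \, \frac{t^2-T(\zeta)^2}{1-t^2 T(\zeta)^2} .
\end{equation}
Consequently
\begin{equation} \label{eq:sum}
\sum_{j=1}^n \log \frac{1}{|z_j(\zeta)|} = N_\lambda(\zeta) , \qquad \zeta \in S ,
\end{equation}
and
\begin{equation} \label{eq:min}
t^2 = \min_{y \in \R} \, \prod_{j=1}^n |z_j(iy)| \geq a_1 \cdots a_n .
\end{equation}
Further, $\Pi$ maps $S$ conformally onto $\D \setminus [t^2,1]e^{i\alpha}$.
\end{proposition}

\begin{proof}
On the line $x=0$ the list has one point on each slit, and so $e^{-i\alpha}\Pi$ is real and positive there. By Schwarz reflection, $e^{-i\alpha}\Pi$ extends holomorphically to the doubled strip. Lemma~\ref{le:product} shows that the extension is continuous on the compactification, has modulus $1$ on its boundary, and has simple zeros at $\pm\lambda$ and no others. As a function of $T$, it is therefore a Blaschke product with zeros $\pm t$. It is positive at $T=0$, which determines the unimodular factor and proves \eqref{eq:Pi}. Taking logarithms of moduli gives \eqref{eq:sum}.

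On the line $x=0$ one has $T(iy)^2=-s$, where $s=\tanh^2(\pi y/4)$. Hence $|\Pi(iy)|=(t^2+s)/(1+t^2 s)$, whose minimum value is $t^2$. Each slit $E_j$ lies in $\{ |z| \geq a_j \}$, and so \eqref{eq:min} follows.

Lastly, $T^2$ maps $S$ conformally onto $\D \setminus (-1,0]$, and the M\"{o}bius map $w \mapsto (t^2-w)/(1-t^2w)$ carries that domain to $\D \setminus [t^2,1)$.
\end{proof}

\begin{lemma}[The evenly slit disk] \label{le:model}
If $\Omega=\Omega_c$ then $|z_j(\zeta)|=|\Pi(\zeta)|^{1/n}$ for all $j$ and all $\zeta \in \Sh$. Moreover,
\[
v_c(0)=\frac{4}{\pi} \arctan (c^{n/2}) .
\]
\end{lemma}

\begin{proof}
The functions $G(z)$ and $G(e^{2\pi i/n}z)$ have the same real part and agree at $0$, so they are equal. When $\zeta \in S \setminus \{\lambda\}$, the list contains a nonzero point and hence consists of its $n$ rotations. The moduli thus agree, and by continuity they agree on all of $\Sh$. The tip of a slit occurs in some list on the line $x=0$, by Proposition~\ref{pr:sheets}(b). Therefore \eqref{eq:min} gives $t^2=c^n$.
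\end{proof}

\subsubsection*{Remark}
The minimum in \eqref{eq:min} is attained at $y=0$. So equality holds there exactly when the conjugate function of $u$, normalized to vanish at $0$, also vanishes at every tip. By symmetry this happens for any two opposite slits, whatever their lengths. Thus the geometric mean in Theorem~\ref{th:main} cannot be replaced by a larger number when $n=2$.

\section{\bf Integral means as integrals over the strip}
\label{sec:means}

Return to a general admissible family. Let $\Test$ be the class of convex functions $\phi \in C^2[0,1]$ that vanish near $0$. Such functions are nonnegative and increasing. By Lemma~\ref{le:approx}, it suffices to prove the integral means inequalities for $\phi \in \Test$.

\begin{lemma}[Transfer to the strip] \label{le:means}
If $\phi \in \Test$ and $0<r<1$ then
\[
\int_0^{2\pi} \phi\big(u(re^{i\theta})\big) \, d\theta = 2\pi\phi(\lambda) + \int_S \phi''(x) \sum_{j=1}^n \log^+ \frac{r}{|z_j(\zeta)|} \, dx dy .
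\]
\end{lemma}

\begin{proof}
The function $\psi=\phi \circ u$ vanishes near every point of the obstacles in $\D$, because $u$ is continuous. So $\psi \in C^2(\D)$, and Green's formula gives
\[
\int_0^{2\pi} \psi(re^{i\theta}) \, d\theta = 2\pi\psi(0) + \int_\D \Delta\psi(z) \log^+ \frac{r}{|z|} \, dA(z) .
\]
In $\Omega$ one has $\Delta\psi=\phi''(u)|G'|^2$, and elsewhere $\Delta\psi=0$. Now change variable with the $n$-to-one map $\zeta=G(z)$, whose Jacobian is $|G'|^2$.
\end{proof}

Put $\ell_j=\log(r/|z_j(\zeta)|)$, and let $P=\sum_j (\ell_j)_+$ and $M=\sum_j (-\ell_j)_+$. Since $P-(P-M)_+=\min(P,M)$, we have
\begin{equation} \label{eq:split}
\sum_{j=1}^n \log^+ \frac{r}{|z_j(\zeta)|} = \log^+ \frac{r^n}{|\Pi(\zeta)|} + \delta_r(\zeta) , \qquad \delta_r=\min(P,M) .
\end{equation}
The function $\delta_r$ is nonnegative, finite and continuous on $S$. It is positive at $\zeta$ exactly when the list there has one point with $|z|<r$ and another with $|z|>r$.

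\section{\bf Proof of the main results: Theorems~\ref{th:main} and~\ref{th:matched}}
\label{sec:proof}

\subsection*{Proof of Theorem~\ref{th:matched}}
By Lemma~\ref{le:model}, $v_c(0)$ increases strictly from $0$ to $1$ with $c$, and it equals $\lambda=u(0)$ precisely when $c^n=t^2$. Together with \eqref{eq:min}, this proves \eqref{eq:c}.

The domains $\Omega$ and $\Omega_c$ now have the same value of $\lambda$. By \eqref{eq:sum} they have the same function $|\Pi|=e^{-N_\lambda}$. For $\Omega_c$ the term $\delta_r$ in \eqref{eq:split} vanishes identically, by Lemma~\ref{le:model}. Apply Lemma~\ref{le:means} to both domains and subtract. All the integrals are finite, and we obtain
\begin{equation} \label{eq:deficit}
\int_0^{2\pi} \Big( \phi\big(u(re^{i\theta})\big) - \phi\big(v_c(re^{i\theta})\big) \Big) \, d\theta = \int_S \phi''(x) \, \delta_r(\zeta) \, dx dy \geq 0
\end{equation}
for each $\phi \in \Test$, where $\delta_r$ is the function belonging to $\Omega$. Lemma~\ref{le:approx}(a) extends the inequality to all convex increasing $\Phi$.

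Suppose $r \leq \min_j a_j$, so that also $r \leq c$. Then $u$ and $v_c$ are harmonic for $|z|<r$ and continuous up to $|z|=r$. Both have mean value $\lambda$ on that circle. Adding a linear function to $\Phi$ therefore changes the two sides of the inequality equally, and any convex function on $\R$ becomes increasing on $[0,\infty)$ after such an addition. \qed

\subsection*{Proof of the inequality in Theorem~\ref{th:main}}
We know $c \geq a$ from \eqref{eq:c}. Thus $\Omega_a \subset \Omega_c$, and $v_a \leq v_c$ by the maximum principle. Since $\Phi$ is increasing, Theorem~\ref{th:matched} gives
\begin{equation} \label{eq:chain}
\int_0^{2\pi} \Phi\big(u(re^{i\theta})\big) \, d\theta \geq \int_0^{2\pi} \Phi\big(v_c(re^{i\theta})\big) \, d\theta \geq \int_0^{2\pi} \Phi\big(v_a(re^{i\theta})\big) \, d\theta ,
\end{equation}
which is \eqref{eq:main}. \qed

\subsection*{Proof of Corollary~\ref{co:max}}
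Define $x \in [\lambda,1)$ by
\[
T(x)^2=\frac{t^2+r^n}{1+t^2r^n} .
\]
Then $|\Pi(x)|=r^n$ by \eqref{eq:Pi}, so some point $z_j(x)$ has modulus at most $r$. At that point $u=x$. Subharmonicity of $u$ implies $\max_{|z|=r}u \geq x$. The displayed fraction increases with $t^2$, and $t^2 \geq a^n$, which proves the bound.

Now let $\Omega=\Omega_a$, so that $t^2=a^n$. Take $z \in \Omega_a$ with $|z|=r$ and put $\zeta=G(z)$. Then $|\Pi(\zeta)|=r^n$ by Lemma~\ref{le:model}, and solving \eqref{eq:Pi} for $T^2$ shows $|T(\zeta)|^2 \leq (a^n+r^n)/(1+a^nr^n)$. For $|T|<1$ one has
\[
\Real \arctan T = \frac12 \arctan \frac{2\Real T}{1-|T|^2} \leq \arctan |T| .
\]
Hence $v_a(z)=\Real\zeta$ does not exceed the right side in the corollary. \qed

\section{\bf The case of equality in Theorem~\ref{th:main}}
\label{sec:equality}

Rotations of $\Omega_a$ clearly give equality. For the converse, suppose $\Phi$ is increasing and strictly convex, and that equality holds in \eqref{eq:main} for one value of $r$. Then both inequalities in \eqref{eq:chain} are equalities.

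\subsection*{Step 1. The radii $a$ and $c$ agree}
If $c>a$ then $v_c-v_a$ is nonnegative and harmonic in $\Omega_a$. It is positive at the origin by Lemma~\ref{le:model}, and hence throughout $\Omega_a$. Because $\Phi$ is strictly increasing, the second inequality in \eqref{eq:chain} would be strict. So $c=a$.

\subsection*{Step 2. No list straddles the circle $|z|=r$}
For $0 \leq \kappa \leq 1$, let
\[
d(\kappa) = \int_0^{2\pi} \Big( \big(u(re^{i\theta})-\kappa\big)_+ - \big(v_c(re^{i\theta})-\kappa\big)_+ \Big) \, d\theta .
\]
This function is continuous, and it is nonnegative by Theorem~\ref{th:matched}. With the measure $\sigma$ from Lemma~\ref{le:approx}(b), equality in the first part of \eqref{eq:chain} says that
\[
\Phi'(0+) \, d(0) + \int_{(0,1)} d(\kappa) \, d\sigma(\kappa) = 0 .
\]
Both terms are nonnegative, and $\sigma$ charges every open subinterval. Hence $d \equiv 0$.

For $\phi \in \Test$, the left side of \eqref{eq:deficit} equals $\int_0^1 d(\kappa)\phi''(\kappa) \, d\kappa$, and so it vanishes. We may take $\phi''$ to be any nonnegative continuous function with compact support in $(0,1)$. Since $\delta_r$ is continuous, it follows that $\delta_r \equiv 0$ in $S$.

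Let $\Theta=\Pi \circ G$ on $\Omega$, so that $\Theta(z)$ is the product of the list containing $z$. If $|z|>r$ then every point of that list has modulus at least $r$, and so $|\Theta(z)|>r^n$. In the same way, $|\Theta(z)|<r^n$ if $|z|<r$. By continuity, $|\Theta|=r^n$ at the points of $\Omega$ with $|z|=r$.

\subsection*{Step 3. $\Theta$ is a monomial}
Let $A$ be a component of $\Omega \cap \{ r<|z|<1 \}$, and put $Q(z)=\Theta(z)/z^n$. By Step 2,
\begin{equation} \label{eq:Qbounds}
r^n \leq |Q| \leq r^{-n} \qquad \text{in $A$.}
\end{equation}
Let $X$ be the union of $\T$ and the $n$ closed rays from the origin with arguments $\alpha-n\alpha_j$. We claim that every cluster value of $Q$ at $\partial A$ lies in $X$.

Indeed, let a sequence in $A$ converge to $z_* \in \partial A$. If $z_* \in \Omega$ then $|z_*|=r$, and $|Q| \to 1$ by Step 2. Otherwise $z_* \in \partial\Omega$. Since $G$ is proper, we may pass to a subsequence along which $G$ tends to a point $\zeta_* \in \Sh \setminus S$. Then $z_*$ belongs to the list at $\zeta_*$, and $Q \to \Pi(\zeta_*)/z_*^n$. If $\zeta_*$ is on the line $x=1$, this limit has modulus $1$. If not, then $z_*$ lies on some slit $E_j$ and $\Pi(\zeta_*)$ has argument $\alpha$, so that the limit has argument $\alpha-n\alpha_j$. This proves the claim.

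Suppose $Q$ is not constant on $A$. Then $Q(A)$ is open, and its boundary lies in $X$ by the claim. So $Q(A)$ meets some component of $\C \setminus X$ and contains all of it. But every such component either is unbounded or has $0$ in its closure, contrary to \eqref{eq:Qbounds}. Thus $Q$ equals a constant $\gamma$ on $A$, and $\Theta(z)=\gamma z^n$ throughout $\Omega$ by analytic continuation. Letting $z$ approach $\Gamma_1$ shows $|\gamma|=1$.

\subsection*{Step 4. The domain is evenly slit}
By Propositions~\ref{pr:sheets} and~\ref{pr:kernel}, $\Theta$ maps $\Omega$ onto $\D \setminus [c^n,1]e^{i\alpha}$ and takes each value $n$ times. The polynomial $\gamma z^n$ takes each value only $n$ times in the whole plane. Therefore $\Omega$ is the full preimage of that slit disk under $\gamma z^n$, which is a rotation of $\Omega_c=\Omega_a$. The proof of Theorem~\ref{th:main} is complete. \qed

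\section{\bf Proof of Theorem~\ref{th:product}}
\label{sec:product}

For general obstacles the product function is not explicit, and the maximum principle takes the place of Proposition~\ref{pr:kernel}.

Write $E_j \cap \T=\{ e^{i\theta} : \beta_j \leq \theta \leq \beta_j' \}$, where $\beta_j \leq \beta_j'<\beta_{j+1}$ and $\beta_{n+1}=\beta_1+2\pi$. The product set $E$ is a continuum in $\overline{\D} \setminus \{0\}$. A product of points of $\overline{\D}$ lies on $\T$ only if every factor does. So $E \cap \T$ is the arc
\begin{equation} \label{eq:arc}
\textstyle \sum_j \beta_j \leq \theta \leq \sum_j \beta_j' ,
\end{equation}
whose length is less than $2\pi$. Let $D$ be the component of $\D \setminus E$ that adjoins the open arc $\T \setminus E$. It is simply connected, and $h_E$ vanishes outside it.

Fix $\phi \in \Test$ and put $\rho=r^n$.

\subsection*{Step 1. Passing to the product function}
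Let $L=\log^+(\rho/|\Pi|)$. Lemma~\ref{le:means} and \eqref{eq:split} give
\begin{equation} \label{eq:step1}
\int_0^{2\pi} \phi\big(u(re^{i\theta})\big) \, d\theta \geq 2\pi\phi(\lambda) + \int_S \phi''(x) L(\zeta) \, dx dy .
\end{equation}
We will show that the right side equals
\begin{equation} \label{eq:count}
\int_0^{2\pi} \sum_{\Pi(\zeta)=\rho e^{i\theta}} \phi(\Real\zeta) \, d\theta ,
\end{equation}
where solutions $\zeta \in S$ are counted with multiplicity.

Choose $\e>0$ such that $\phi=0$ on $[0,2\e]$, and let $Y=\{ \zeta \in S : |\Pi(\zeta)| \leq \rho \}$. By Lemma~\ref{le:product}, the set $Y \cap \{ x \geq \e \}$ is compact in $S$. Take $\chi \in C_c^\infty(S)$ equal to $1$ near that set, and let $\psi(\zeta)=\chi(\zeta)\phi(x)$. Then $\psi(\zeta)=\phi(x)$ near each point of $Y$. Since $L$ vanishes off $Y$,
\[
\int_S \phi'' L \, dx dy = \int_S L \, \Delta\psi \, dx dy .
\]
Now use the two identities
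\begin{align*}
L &= \frac{1}{2\pi} \int_0^{2\pi} \log |\Pi-\rho e^{i\theta}| \, d\theta - \log |\Pi| , \\
\int_S \log |\Pi-w| \, \Delta\psi \, dx dy &= 2\pi \sum_{\Pi(\zeta)=w} \psi(\zeta) .
\end{align*}
Fubini's theorem applies because $\log |\Pi-\rho e^{i\theta}|$ is bounded above and its mean over $\theta$ is at least $\log\rho$. The only zero of $\Pi$ is the simple one at $\lambda$. Hence $\int_S L \, \Delta\psi \, dxdy$ equals \eqref{eq:count} minus $2\pi\phi(\lambda)$, as required.

\subsection*{Step 2. The image of $\Pi$ contains $D$}
The set $\Pi(S) \cap D$ is open. It is also relatively closed in $D$, because $\Sh$ is compact and $\Pi$ maps $\Sh \setminus S$ into $\T \cup E$. It remains to see that the set is nonempty.

By Proposition~\ref{pr:sheets}(a), the list at $\zeta=1$ consists of points $e^{i\theta_j}$ with $\beta_j'<\theta_j<\beta_{j+1}$. Thus
\[
\textstyle \sum_j \beta_j' < \sum_j \theta_j < \sum_j \beta_j+2\pi .
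\]
Comparing with \eqref{eq:arc}, we find $\Pi(1) \in \T \setminus E$. So points of $S$ near $1$ are mapped into $D$.

\subsection*{Step 3. $h_E(\Pi(\zeta)) \leq \Real\zeta$ in $S$}
Choose continuous functions $g_k \geq 0$ on $\partial D$, compactly supported in the arc $\T \setminus E$, that increase to the indicator function of that arc. Solve the Dirichlet problem in $D$ with data $g_k$, and extend the solution by zero to a function $h_k$ on $\overline{\D}$. Then $h_k$ is continuous, is subharmonic in $\D$, vanishes on $E$, and is at most $1$.

The composition $h_k \circ \Pi$ is subharmonic in $S$ and continuous on $\Sh$. By Lemma~\ref{le:product} it vanishes on the line $x=0$ and at the ends. The maximum principle gives $h_k(\Pi(\zeta)) \leq x$, and we let $k \to \infty$.

\subsection*{Step 4. Conclusion}
Taking $\zeta=\lambda$ in Step 3 gives $h_E(0) \leq u(0)$. Next let $w=\rho e^{i\theta}$. If $w \in D$ then $w=\Pi(\zeta)$ for some $\zeta \in S$ by Step 2, and $\phi(\Real\zeta) \geq \phi(h_E(w))$ by Step 3. If $w \notin D$ then $\phi(h_E(w))=0$. All terms of the sum in \eqref{eq:count} are nonnegative, so in either case that sum is at least $\phi(h_E(w))$. Combining with \eqref{eq:step1} proves the theorem for $\phi \in \Test$, and Lemma~\ref{le:approx}(a) gives the general case. \qed

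\subsection*{Proof of Corollary~\ref{co:convex}}
Convexity gives $C+\dots+C=nC$. So the product set is a rotation of $E'=\exp(nC)$, and rotating it does not affect the integral means or the value at $0$. The preimage of $E'$ under $z \mapsto z^n$ is the union of the sets $e^{2\pi ij/n}\exp(C)$. Hence $v(z)=h_{E'}(z^n)$. The means of $\Phi \circ v$ on $|z|=r$ are therefore those of $\Phi \circ h_{E'}$ on $|w|=r^n$, and Theorem~\ref{th:product} applies. \qed

\appendix

\section{\bf Convex functions}
\label{sec:appendix}

\begin{lemma}[Approximation and representation] \label{le:approx}
Let $\Phi$ be convex and increasing on $[0,\infty)$.
\begin{itemize}
\item[(a)] On $[0,1]$, the function $\Phi-\Phi(0)$ is a uniform limit of functions in $\Test$.
\item[(b)] There is a finite positive measure $\sigma$ on $(0,1)$ such that
\[
\Phi(s)=\Phi(0)+\Phi'(0+)s+\int_{(0,1)} (s-\kappa)_+ \, d\sigma(\kappa) , \qquad 0 \leq s \leq 1 .
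\]
If $\Phi$ is strictly convex then $\sigma$ charges every open subinterval of $(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Convexity and monotonicity together make $\Phi$ continuous at $0$, with $0 \leq \Phi'(0+)<\infty$. For (a), note that $\Psi(s)=\Phi(s_+)-\Phi(0)$ is convex and continuous on $\R$ and vanishes for $s \leq 0$. Mollify $\Psi(s-2\e)$ with a nonnegative kernel supported in $[-\e,\e]$, and let $\e \to 0$. For (b), take $\sigma$ to be the distributional second derivative of $\Phi$ on $(0,1)$ and integrate twice. If $\sigma$ vanishes on an interval then $\Phi$ is affine there.
\end{proof}

\end{document}
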